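# An elementary proof of the algebraic independence of generic Painlevé transcendents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distinct solutions of a generic Painlevé equation $P_{II},\dots,P_{VI}$, together with their first derivatives, are algebraically independent over $\mathbb C(t)$. We give a direct proof of this theorem of Nagloo–Pillay and Nagloo. The proof uses no model theory and no earlier theorem about the Painlevé equations.

## 1. Introduction

Each of $P_{II},\dots,P_{VI}$ has the form
$$y''=\frac{A_y}{2A}\,y'^2+\frac{A_t}{A}\,y'+AW,\tag{1}$$
where subscripts denote partial derivatives and $A,W$ are as follows.

| | $A$ | $W$ |
|---|---|---|
| II | $1$ | $2y^3+ty+\alpha$ |
| III | $y^2/t$ | $\alpha+\frac{\beta}{y^2}+\gamma ty+\frac{\delta t}{y^3}$ |
| IV | $y$ | $\frac32y^2+4ty+2(t^2-\alpha)+\frac{\beta}{y^2}$ |
| V | $y(y-1)^2/t$ | $\frac{\alpha}{t}+\frac{\beta}{ty^2}+\frac{\gamma}{(y-1)^2}+\frac{\delta t(y+1)}{(y-1)^3}$ |
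| VI | $\frac{y(y-1)(y-t)}{t(t-1)}$ | $\frac{\alpha}{t(t-1)}+\frac{\beta}{(t-1)y^2}+\frac{\gamma}{t(y-1)^2}+\frac{\delta}{(y-t)^2}$ |

Fix one of these equations and assume that it is *generic*: its parameters are complex numbers algebraically independent over $\mathbb Q$. A *solution* is an element $y$ of a differential field extension of $(\mathbb C(t),d/dt)$ that satisfies $A\ne0$ and (1). This includes meromorphic solutions on a disc.

**Theorem.** *If $y_1,\dots,y_n$ are distinct solutions in a common differential field, then $y_1,y_1',\dots,y_n,y_n'$ are algebraically independent over $\mathbb C(t)$.*

### Previous work

Nishioka [Ni] proved the analogous statement for $P_I$. The 2012 preprint of Nagloo and Pillay [NP1] states the Theorem for II–V. For VI it shows that at most $11k$ further solutions depend on $k$ independent ones. The published version proves the Theorem for II, IV and V, and Nagloo [Na2] completed III and VI.

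These proofs end with a short specialization argument, which rests on three substantial inputs:

- the irreducibility theorems of Umemura, Watanabe and others, proved family by family;
- the classification of algebraic and Riccati solutions, due to Murata, Kitaev–Law–McLeod, Lisovyy–Tykhyy and others;
- geometric triviality [NP2], deduced from the Hrushovski–Sokolović trichotomy theorem.

See [NP2] for references. For III, V and VI, Freitag and Nagloo [FN, §2] found another route, through the model-theoretic theorem of Freitag, Jaoui and Moosa [FJM] that relations can be detected on three solutions. It still needs the classification of algebraic and Riccati solutions. Eagles and Nagloo [EN] recently classified the relations within family II for all parameters, again using irreducibility and geometric triviality.

### What is new

The statement is known; the new contribution is a short proof from first principles. It needs none of the inputs above, no Bäcklund transformations, and not even the analytic Painlevé property. Irreducibility and the absence of algebraic solutions are proved along the way. Apart from one table, a line at the end of §5, and §6, the five families are treated by a single argument.

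Besides basic facts on valuations and divisors, we use the residue theorem, Puiseux's theorem and the Riemann–Hurwitz formula. In §6 we also use that a finite cover of $\mathbb P^1_{\mathbb C}$ unramified outside $\{0,1,\infty\}$ is defined over $\overline{\mathbb Q}$ [Se, Ch. 6].

Several ideas have known sources. The charts of §2 are a version of Okamoto's space of initial conditions [O] and its symplectic atlas [ST, MMT]. That the parameters are periods of the symplectic form is central to [Sa], and [SaT] relates Riccati solutions to complete curves in Okamoto's space. Step 1 of §5 follows the ramification strategy of [Ni, Na1]. The large-parameter limit of §6 is familiar from WKB analysis [KT].

### Plan of the proof

Throughout, $L$ is an algebraically closed differential field containing $\mathbb C(t)$.

**Proposition A.** *If $y\notin L$ is a solution, then $y,y'$ are algebraically independent over $L$.*

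**Proposition B.** *If $y,Y\notin L$ are solutions and $Y$ is algebraic over $L(y,y')$, then $Y=y$.*

**Proposition C.** *No solution is algebraic over $\mathbb C(t)$.*

*Proof of the Theorem.* Let $L_j$ be the algebraic closure of $\mathbb C(t)(y_1,y_1',\dots,y_j,y_j')$. We show by induction that the only solutions in $L_j$ are $y_1,\dots,y_j$. For $j=0$ this is Proposition C. If it holds for $j$, then $y_{j+1}\notin L_j$, and Proposition B gives it for $j+1$. By Proposition A, each extension $L_{j+1}/L_j$ has transcendence degree $2$. ∎

## 2. Charts

With $p=y'/A$, equation (1) becomes
$$y'=Ap,\qquad p'=-\tfrac12A_yp^2+W.\tag{2}$$
Let $\Lambda$ be $\mathbb C[t]$ for II and IV, $\mathbb C[t,\frac1t]$ for III and V, and $\mathbb C[t,\frac1t,\frac1{t-1}]$ for VI. The exterior differential $d$ always treats $t$, and all elements of $L$, as constants.

Call $e$ *special* if it is $\infty$ or a root of the polynomial $A(y)$. Let $m_e$ be the multiplicity of the root, and put $m_\infty=4-\deg_yA$. Thus $m_e\ge1$ and $\sum m_e=4$. The local coordinate at $e$ is $x=x_e=y-e$, or $x=1/y$ if $e=\infty$.

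For each special $e$ and each sign $\pm$, define a function $b(y,t)$ by
$$b\,dy=\pm h\,dy+r\,\frac{dx}{x},\qquad r=\rho_e\pm\theta_e,$$
using the table below with fixed choices of square roots. The last column is computed modulo functions regular at $e$ if $e$ is finite, and modulo $O(y^{-2})$ if $e=\infty$.

| | $e$ | $h$ | $\rho_e$ | $\theta_e$ | $b_t+(\frac12Ab^2)_y$ |
|---|---|---|---|---|---|
| II | $\infty$ | $y^2+\frac t2$ | $\frac12$ | $-\alpha$ | $2y^3+ty\pm(\frac12-r)$ |
| III | $0$ | $\frac{\sqrt{-\delta}\,t}{y^2}$ | $1$ | $-\beta/\sqrt{-\delta}$ | $\frac{\delta t}{y^3}\pm\frac{\sqrt{-\delta}\,(1-r)}{y^2}$ |
| III | $\infty$ | $\sqrt\gamma\,t$ | $1$ | $-\alpha/\sqrt\gamma$ | $\gamma ty\pm\sqrt\gamma\,(1-r)$ |
| IV | $0$ | $0$ | $0$ | $\sqrt{-2\beta}$ | $-\frac{r^2}{2y^2}$ |
| IV | $\infty$ | $y+2t$ | $2$ | $2\alpha$ | $\frac32y^2+4ty+2t^2\pm(2-r)$ |
| V | $0$ | $0$ | $0$ | $\sqrt{-2\beta}$ | $-\frac{r^2}{2ty^2}$ |
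| V | $1$ | $\frac{\sqrt{-2\delta}\,t}{(y-1)^2}$ | $1$ | $-\gamma/\sqrt{-2\delta}$ | $\frac{\delta t(y+1)}{(y-1)^3}\pm\frac{\sqrt{-2\delta}\,(1-r)}{(y-1)^2}$ |
| V | $\infty$ | $0$ | $0$ | $\sqrt{2\alpha}$ | $\frac{r^2}{2t}$ |
| VI | $0$ | $0$ | $0$ | $\sqrt{-2\beta}$ | $-\frac{r^2}{2(t-1)y^2}$ |
| VI | $1$ | $0$ | $0$ | $\sqrt{2\gamma}$ | $\frac{r^2}{2t(y-1)^2}$ |
| VI | $t$ | $0$ | $1$ | $\sqrt{1-2\delta}$ | $\frac{r-r^2/2}{(y-t)^2}$ |
| VI | $\infty$ | $0$ | $0$ | $\sqrt{2\alpha}$ | $\frac{r^2}{2t(t-1)}$ |

In every row, substituting $r=\rho_e\pm\theta_e$ turns the last entry into the corresponding part of $W$. Hence, for
$$\Phi=W-b_t-(\tfrac12Ab^2)_y,$$
the form $\Phi\,dy$ is regular at $e$. The table also shows that $h\,dy$ is exact, and that for each equation
$$\rho:=\sum_e\rho_e\in\mathbb Q_{>0},\qquad\text{the }\theta_e\text{ are algebraically independent over }\mathbb Q.\tag{3}$$

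Define $z=z_e^\pm$ by
$$p\,dy=z\,dx+b\,dy.\tag{4}$$
Thus $z=p-b$ for finite $e$, and $z=-y^2(p-b)$ for $e=\infty$. Substitution in (2) gives
$$x'=az+B,\qquad z'=-\tfrac12a_xz^2-B_xz+C,\tag{5}$$
where
$$(a,B,C)=\begin{cases}(A,\ Ab-e',\ \Phi)&\text{for finite }e,\\ (A/y^4,\ -Ab/y^2,\ -y^2\Phi)&\text{for }e=\infty.\end{cases}$$
Here $a=x^{m_e}u$ with $u\in\Lambda[x]$ and $u(0)\in\Lambda^\times$. From the table and the regularity of $\Phi\,dy$ we read off that $B,C\in\Lambda[x,1/u]$, and that
$$B|_{x=0}=\pm c_e\quad\text{for some }c_e\in\Lambda^\times\text{ independent of the sign}.\tag{6}$$
In particular, $z_e^+-z_e^-$ is a function of $x$ with a pole of order exactly $m_e$ at $x=0$.

We call the rings $\Lambda[y,1/A,p]$ and $\Lambda[x_e,1/u,z_e^\pm]$ the *charts*. By (2) and (5), each is stable under differentiation.

## 3. Two local lemmas

Let $y$ be a solution in a differential field with a discrete valuation $v$, whose valuation ring $\mathcal O$ contains $\Lambda$. Let $\mathfrak m$ be the maximal ideal. Either $y\in\mathcal O$ and $A$ is a unit, or $x_e\in\mathfrak m$ for exactly one special $e$.

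Call $y$ *regular* at $v$ if $p\in\mathcal O$ in the first case, and if one of $z_e^\pm$ lies in $\mathcal O$ in the second. A regular solution maps one of the charts into $\mathcal O$.

**Lemma 1.** *Suppose that $x=x_e\in\mathfrak m$ and that $y$ is not regular. Consider the two units $f_\pm=x^{-v(z^\pm)}(z^\pm)^{v(x)}$. For at least one sign,*
$$xf_\pm'\notin\mathfrak m+\mathfrak m x'.$$

*Proof.* Write $z=z^+$, $f=f_+$, $m=m_e$ and $c=c_e$. Put $q=-v(z)/v(x)>0$ and $g=az$. Then $v(g)=(m-q)v(x)$ and $x'\equiv g+c \pmod{\mathfrak m}$. So $I:=\mathfrak m+\mathfrak mx'$ equals $\mathfrak m+\mathfrak mg$. By (5),
$$\frac{xf'}{v(x)f}=qx'+\frac{xz'}{z}\equiv\Big(q-\frac m2\Big)g+qc\pmod I.$$
Suppose that $xf'\in I$. If $q<m$, we get $qc\in\mathfrak m$. If $q>m$, we get $q-m/2\in\mathfrak m$. Both are false. Hence $q=m$, so $g\equiv-2c$ and $x'\equiv-c\pmod{\mathfrak m}$.

In the same way, $xf_-'\in I$ implies $x'\equiv+c\pmod{\mathfrak m}$. These cannot both hold, because $c$ is a unit. ∎

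**Lemma 2.** *Let $\kappa((\pi))$ be a differential field extension of $\mathbb C(t)$ with a continuous derivation. Assume that $\kappa[[\pi]]$ contains $\Lambda$ and the derivatives of all elements of $\kappa$.*

(i) *Every solution in $\kappa((\pi))$ is regular.*

(ii) *If $\pi'$ is a unit of $\kappa[[\pi]]$, then every solution in $\kappa((\pi^{1/n}))$ lies in $\kappa((\pi))$.*

*Proof.* (i) For $f=\sum f_i\pi^i$ we have $f'=\partial f+f_\pi\pi'$, where $\partial f=\sum f_i'\pi^i$ satisfies $v(\partial f)\ge v(f)$. If $0\ne x\in\mathfrak m$, then $x/x_\pi\in\mathfrak m$. Eliminating $\pi'$ gives, for all $f\in\mathcal O$,
$$xf'=x\,\partial f+\frac{x}{x_\pi}f_\pi\,(x'-\partial x)\in\mathfrak m+\mathfrak mx'.\tag{7}$$
If some $x_e\in\mathfrak m$, regularity follows from (7) and Lemma 1.

Otherwise $y\in\mathcal O$ and $A$ is a unit. Suppose that $p\notin\mathcal O$, and take $x=1/p$ and $f=y$. Then $x'\in\mathcal O$ by (2), so (7) gives $A=xy'\in\mathfrak m$, a contradiction.

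(ii) Apply (i) in $\kappa((\pi^{1/n}))$. Since the charts are stable under differentiation, either $y$ or some $x_e$ lies in $\kappa[[\pi^{1/n}]]$ together with all its derivatives. Suppose this series has a nonintegral exponent. As $\pi'$ is a unit, each differentiation lowers the least nonintegral exponent by exactly $1$. That exponent eventually becomes negative, a contradiction. ∎

## 4. Proof of Proposition A

Suppose that $M=L(y,p)$ has transcendence degree $1$ over $L$. It is then the function field of a smooth projective curve. Put $N=[M:L(y)]$.

At a point with uniformizer $\pi\in M$, the derivation extends to the completion $L((\pi))$ by the formula $f'=\partial f+f_\pi\pi'$. Indeed, this formula holds on $L(\pi)$, and therefore on its finite extension $M$. By Lemma 2(i), $y$ is regular at every point.

Consequently $p\,dy$ has poles only at the zeros of the functions $x_e$. By (4), its residue at such a zero is $v(x_e)(\rho_e\pm\theta_e)$. Each $x_e$ has $N$ zeros, counted with multiplicity. The residue theorem therefore gives
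$$N\rho+\sum_e n_e\theta_e=0$$
for some integers $n_e$. This contradicts (3). ∎

## 5. Proof of Proposition B

By Proposition A, $K=L(y,p)$ is a rational function field in two variables. Extend the scalars of the charts to $L$ and glue their spectra by (4). This gives a smooth surface $X$ over $L$ with function field $K$. The form
$$\omega=dp\wedge dy=dz\wedge dx$$
has no zeros or poles on $X$.

The fibre of $y\colon X\to\mathbb P^1$ over a nonspecial point is an affine line. The fibre over a special point $e$ consists of two affine lines $E_e^\pm$ of multiplicity one, given by $x_e=0$ in the two charts at $e$. We call all these lines the *vertical* prime divisors. The other prime divisors correspond to the irreducible polynomials of $L(y)[p]$.

Thus a function whose poles are all vertical lies in $L(y)[p]$, and a function whose divisor is vertical lies in $L(y)$. It follows that the divisor class group $\operatorname{Cl}(X)$ is generated by the vertical primes, the only relations being that all fibres have the same class $\mathfrak f$. So $\operatorname{Cl}(X)$ is a lattice, and $\operatorname{Cl}(X)\otimes\mathbb Q$ has the basis
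$$\mathfrak f,\qquad D_e=[E_e^+]-[E_e^-]\quad(e\text{ special}).$$
In particular,
$$E_e^\pm\text{ is the only vertical prime divisor in its class.}\tag{8}$$

### Step 1. $Y$ comes from an automorphism of $K$.

Let $V$ be a prime divisor of $X$, with uniformizer $\pi$. Its local ring is stable under differentiation. We claim that $\pi'$ is a unit. For $V=E_e^\pm$ this follows from (6). For any other $V$, if $\pi'$ were not a unit, the derivation would descend to the residue field. That field has transcendence degree $1$ over $L$ and is generated by a solution and its derivative, contrary to Proposition A.

Let $M$ be the Galois closure of $K(Y)/K$. Derivations extend uniquely to algebraic extensions, so all conjugates of $Y$ are solutions.

The completion $\kappa((\pi))$ of $K$ at $V$ satisfies the hypotheses of Lemma 2. It still does after a finite extension of $\kappa$, as one sees by differentiating minimal polynomials. After such an extension, Puiseux's theorem embeds $M$ in some $\kappa((\pi^{1/n}))$. By Lemma 2(ii) the image lies in $\kappa((\pi))$. Hence $M/K$ is unramified at every $V$.

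Let $M_0$ be the algebraic closure of $L(y)$ in $M$. Over $M_0$, the field $M$ defines a geometrically connected cover of the $p$-line, unramified outside $p=\infty$. By Riemann–Hurwitz, $M=M_0(p)$. Since every fibre of $X\to\mathbb P^1$ is nonempty and reduced, the Galois extension $M_0/L(y)$ is everywhere unramified, and hence trivial. Thus $Y\in K$.

By Proposition A, $y$ is also algebraic over $L(Y,Y')$. Exchanging the roles of $y$ and $Y$ gives $K=L(Y,Y')$. So there is an $L$-automorphism $\varphi$ of $K$ that commutes with differentiation and sends $y$ to $Y$. We must show that it is the identity.

### Step 2. $\varphi$ permutes the prime divisors of $X$, and $\varphi\omega=\mu\omega$ with $\mu\in L^\times$.

By Lemma 2(i), the solutions $\varphi(y)$ and $\varphi^{-1}(y)$ are regular at every $V$. This says that the birational self-maps of $X$ induced by $\varphi^{\pm1}$ are defined at the generic point of every $V$.

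Hence $\mu=\varphi\omega/\omega$ and $\tilde\mu=\varphi^{-1}\omega/\omega$ have no poles on $X$, and neither does $\varphi(\tilde\mu)=1/\mu$. So $\mu\in L^\times$. Both birational maps are therefore étale at the generic point of every $V$, and contract no divisor. We write $\varphi V$ for the prime divisor with local ring $\varphi(\mathcal O_V)$.

### Step 3. $\varphi$ acts on $\operatorname{Cl}(X)$ as the scalar $\mu$, and $\mu=\pm1$.

Say that a rational $1$-form has residue $\lambda\in L$ along $V$ if it is the sum of $\lambda\,d\pi/\pi$, an exact form, and a form regular along $V$. Restriction to a general transversal curve shows that $\lambda$ is well defined. By (4), the form $\eta=p\,dy$ has residue divisor
$$\Delta=\sum_{e,\pm}(\rho_e\pm\theta_e)E_e^\pm,\qquad\text{with class}\quad[\Delta]=\rho\,\mathfrak f+\sum_e\theta_eD_e\in\operatorname{Cl}(X)\otimes L.$$

Every closed rational form $P\,dp+Q\,dy$ can be written as $\sum\lambda_j\,dF_j/F_j+dG$ with $\lambda_j\in L$ and $F_j,G\in K$. Indeed, the residues of $P\,dp$ are killed by $\partial/\partial y$, because $P_y=Q_p$, so they lie in $L$. Partial fractions in $p$ now remove the term $P\,dp$. What remains is a form in $y$ alone, to which partial fractions apply again.

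Since $d\eta=\omega$, the form $\varphi\eta-\mu\eta$ is closed. Its residue divisor $\varphi\Delta-\mu\Delta$ is therefore of the form $\sum\lambda_j\operatorname{div}F_j$. Let $T$ be the rational matrix of $\varphi$ in the basis $\mathfrak f,(D_e)$, and put $\theta=(\theta_e)$. We obtain
$$T\binom{\rho}{\theta}=\mu\binom{\rho}{\theta}.$$

Now use (3). The first row expresses $\mu$ as a polynomial of degree at most $1$ in $\theta$ over $\mathbb Q$. Any other row shows that $\mu\theta_e$ also has degree at most $1$. Hence $\mu\in\mathbb Q$. As $\rho$ and the $\theta_e$ are linearly independent over $\mathbb Q$, it follows that $T=\mu\cdot\mathrm{Id}$. Since $T$ is an automorphism of a lattice, $\mu=\pm1$.

### Step 4. $\mu=1$.

Suppose that $\mu=-1$, and let $V$ be a nonspecial fibre. Then $V+\varphi V=\operatorname{div}F$ for some $F$ regular on $X$. Let $F_n(y)p^n$ be the leading term of $F\in L(y)[p]$. At nonspecial points, $F_n$ has no poles and at least one zero.

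At a special point $e$, the function $F$ is a polynomial of degree $n$ over $L[[x]]$ in either coordinate $z^+$ or $z^-$. These coordinates differ by a function with a pole of order $m_e$. So each root of $F$ has a pole of order at least $m_e$ in one of the two coordinates. For one coordinate, this holds for at least $n/2$ of the roots. By Gauss's lemma, the leading coefficient vanishes to order at least $nm_e/2$.

That leading coefficient is $F_n$ for finite $e$, and $(-1)^nF_n/y^{2n}$ for $e=\infty$. Summing the orders of $F_n$ over $\mathbb P^1$ gives
$$0\ \ge\ 1+\frac n2\sum_e m_e-2n=1,$$
a contradiction. So $\varphi$ fixes every divisor class.

### Step 5. If $0\ne G\in L(y)[p]$ vanishes along no $E_e^\pm$, then $\deg_p\varphi(G)\ge0$.

Here $\deg_p$ of a rational function is the degree of its numerator minus that of its denominator. Consider the valuation $w(f)=-\deg_p\varphi(f)$ on $K$, with ring $\mathcal O$ and maximal ideal $\mathfrak m$. We must show that $w(G)\le0$.

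By (2), differentiation raises $\deg_p$ by at most $1$. Since $\varphi$ commutes with differentiation, the derivative of any element of $L+\mathfrak m$ lies in $\mathcal O$. As $L$ is algebraically closed, we obtain:
$$\text{if } f\in\mathcal O\text{ and }f'\notin\mathcal O,\text{ then }f\bmod\mathfrak m\text{ is transcendental over }L.\tag{9}$$
Moreover, $y$ is not regular at $w$. Otherwise $\omega$ would have no pole at $w$, whereas $\varphi\omega=dp\wedge dy$ has a double pole along $p=\infty$. There are now two cases.

*Suppose that $y\in\mathcal O$ and $A$ is a unit.* Then $w(p)<0$, so $y'\notin\mathcal O$. By (9), $w$ is trivial on $L(y)$. Hence $w(G)=w(p)\deg_pG\le0$.

*Suppose that $x=x_e\in\mathfrak m$.* By Lemma 1 and (9), one of the units $f_\pm$ is transcendental over $L$ modulo $\mathfrak m$. Let $z$ be the corresponding coordinate, so that $w(z)<0$, and write $G=\sum_jg_j(x)z^j$.

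The monomials $x^iz^j$ of value zero are the powers of a single monomial. They include $f_\pm$, so they are linearly independent over $L$ modulo $\mathfrak m$. Therefore the terms of least value in $G$ cannot cancel, and $w(G)=\min_jw(g_jz^j)$. Since $G$ does not vanish along $E_e^\pm$, some $g_j$ has order at most $0$ at $x=0$. Hence $w(G)\le0$.

### Step 6. $\varphi$ is the identity.

Let $V$ be a vertical prime. By Step 4, $\varphi V-V=\operatorname{div}F$ for some $F$. Put $G=1/\varphi^{-1}(F)$, so that $\operatorname{div}G=\varphi^{-1}V-V$. Both $F$ and $G$ lie in $L(y)[p]$. By (8), $G$ vanishes along no $E_e^\pm$. Step 5 gives
$$0\le\deg_pF=-\deg_p\varphi(G)\le0.$$
Thus $F\in L(y)$, and $\varphi V$ is vertical. By (8), $\varphi$ fixes every $E_e^\pm$.

It follows that $Y=\varphi(y)$ has a vertical divisor and the same polar divisor as $y$. So $Y=\lambda y+\nu$ with $\lambda\in L^\times$ and $\nu\in L$.

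Take $x=1/y$. Along $E_\infty^+$ we have $x'=c_\infty$, and applying $\varphi$ gives $\varphi(x)'=c_\infty$ there too. But $\varphi(x)=x/(\lambda+\nu x)$ has derivative $c_\infty/\lambda$ along $E_\infty^+$. Hence $\lambda=1$.

For III–VI the point $0$ is special, so $Y$ and $y$ have the same zeros and $\nu=0$. For II, subtracting the equations for $Y$ and $y$ gives $\nu''=2\big((y+\nu)^3-y^3\big)+t\nu$, and the coefficient of $y^2$ gives $\nu=0$. Thus $Y=y$. ∎

## 6. Proof of Proposition C

Suppose that $y$ is an algebraic solution, and let $\Gamma$ be the smooth projective curve with function field $\mathbb C(t,y)$. Apply Lemma 2(ii) with $\pi=t-t_0$. It shows that $t\colon\Gamma\to\mathbb P^1$ is unramified outside $\{\infty\}$ for II and IV, outside $\{0,\infty\}$ for III and V, and outside $\{0,1,\infty\}$ for VI.

So this cover is defined over $\overline{\mathbb Q}$. For II–V it has the form $t=s^N$, with $N=1$ for II and IV. We now let the parameters tend to infinity while $\Gamma$ stays fixed.

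**Normalization.** For III, V and VI, divide (1) by $\alpha$ and put $\varepsilon=1/\alpha$. For II substitute $(\alpha^{1/3}y,\alpha^{2/3}t)$ for $(y,t)$, and for IV substitute $(\alpha^{1/2}y,\alpha^{1/2}t)$; in these two cases put $\varepsilon=\alpha^{-2}$. The equation becomes
$$\varepsilon\Big(y''-\frac{A_y}{2A}y'^2-\frac{A_t}{A}y'\Big)=AW,\tag{10}$$
where now $\alpha=1$ in $W$. We keep the names $\beta,\gamma,\delta$ for the remaining rescaled parameters. Together with $\varepsilon$, they are algebraically independent over $\mathbb Q$. Let $k\subset\mathbb C$ be the algebraic closure of the field generated by those of $\beta,\gamma,\delta$ that occur.

**The limit.** The homomorphism $k[\varepsilon]\to k$ with $\varepsilon\mapsto0$ extends to a place $\mathbb C\to k\cup\{\infty\}$. Let $v$ be its valuation. Extend $v$ to $\mathbb C(\Gamma)$ by the Gauss rule
$$v\Big(\sum a_ig_i\Big)=\min_i v(a_i),$$
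for $a_i\in\mathbb C$ and $g_i\in\overline{\mathbb Q}(\Gamma)$ linearly independent over $\overline{\mathbb Q}$. The residue field is $k(\Gamma)$, and $v(f')\ge v(f)$ for all $f$. Let $\mathcal O$ be the valuation ring.

If $v(y)<0$, the left side of (10) lies in $\varepsilon y\mathcal O$, while the right side is a unit times $y^3$. If $v(y-e)>0$ for a finite special $e$, the left side lies in $\varepsilon(y-e)^{-1}\mathcal O$, while the right side is a unit times $(y-e)^{-1}$. Both are impossible. So $y$ has a reduction $\bar y\in k(\Gamma)$, and (10) gives
$$A(\bar y)\ne0,\qquad W(\bar y)=0.$$

**Families II–V.** After clearing denominators, $\bar y$ is a root of the corresponding polynomial below:
$$\begin{aligned}
\text{II:}&\quad 2y^3+ty+1,\\
\text{III:}&\quad \gamma y^4+(y^3+\beta y)/t+\delta,\\
\text{IV:}&\quad \tfrac32y^4+4ty^3+2(t^2-1)y^2+\beta,\\
\text{V:}&\quad (y-1)^3(y^2+\beta)+\gamma ty^2(y-1)+\delta t^2y^2(y+1).
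\end{aligned}$$
The leading and constant coefficients in $y$ lie in $k^\times$. So all zeros and poles of $\bar y$ lie over $t=\infty$, or over $t=0$ in case III. There is only one such point on $\Gamma$, so $\bar y\in k^\times$.

For II, IV and V the coefficient of $t$ is then nonzero, a contradiction. (For V, note that $\bar y\ne1$ because $A(\bar y)\neq0$.) For III we get $\bar y^2=-\beta$ and $\gamma\beta^2+\delta=0$, contrary to genericity.

**Family VI.** The equation $W(\bar y)=0$ reads
$$1+\frac{\beta t}{\bar y^2}+\frac{\gamma(t-1)}{(\bar y-1)^2}+\frac{\delta t(t-1)}{(\bar y-t)^2}=0.\tag{11}$$
It shows that, for $e=0,1,t$, all zeros and poles of $\bar y-e$ lie over $t\in\{0,1,\infty\}$. These points of $\Gamma$ are defined over $\overline{\mathbb Q}$.

Choose $\sigma\in\operatorname{Aut}(k/\overline{\mathbb Q})$ that doubles $\beta$ and fixes $\gamma$ and $\delta$. Let it act on $k(\Gamma)$, fixing $\overline{\mathbb Q}(\Gamma)$. By (11), $\sigma\bar y\ne\bar y$. On the other hand, $\sigma\bar y-e$ and $\bar y-e$ have the same divisor, so they are proportional over $k$.

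Thus the nonzero function $\sigma\bar y-\bar y$ is a constant multiple of each of $\bar y$, $\bar y-1$ and $\bar y-t$. Then $1$ and $t$ are proportional over $k$, which is absurd. ∎

This completes the proof of the Theorem.
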